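\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[sf,bf]{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\boldsymbol{\epsilon}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\nn}[1]{\lVert #1\rVert}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathtt{P}}

\title{\textsf{\textbf{A Short Proof of the Error Bound for\\
Linear Regression with Sparsely Permuted Data}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When some of the responses in a regression have been attached to the wrong
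predictors, the coefficients can still be estimated by handling those responses
as outliers. Slawski and Ben-David bounded the error of the resulting convex
estimator by converting it into a lasso problem and verifying a restricted
eigenvalue condition for a random projection. We give a shorter proof of their
theorem. The estimator is compared with the least squares fit to uncorrupted
data. Subtracting the two normal equations leaves a single identity, and the
bound follows by counting its large terms. No cone condition, restricted
isometry or localization is needed. The only result we quote is the standard
estimate for the extreme singular values of a Gaussian matrix.
\end{abstract}

\section{Introduction}

A regression data set is called sparsely permuted if a small fraction of its
responses have traded places. Slawski and Ben-David \cite{SB} showed that in this
situation a convex program recovers the regression parameter with the error of
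ordinary least squares on correctly matched data, plus a term that depends on the
number of mismatches. This note gives a direct proof of that result.

\subsection{Background and Motivation}

Mismatches occur when two files are merged without a reliable identifier. One can
minimize the squared error jointly over permutations and coefficients, but this
is NP-hard in general \cite{PWC}. The proposal at the center of \cite{SB} is to
ignore the permutation and to fit a sparse vector of gross errors instead. Its
guarantee, Theorem~2 of that paper, is the theorem we reprove.

The reason for the guarantee is simple. A mismatched observation has only bounded
influence on the fit, whereas any displacement of the fit is opposed by a fixed
fraction of the correctly matched observations. Our proof is a quantitative
version of this sentence.

\subsection{Problem statement}

Let $X\in\R^{n\times d}$ have rows $\x_1^\T,\dots,\x_n^\T$. We observe $X$ and
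\begin{equation}\label{eq:model}
\y=\Pi^*X\beta^*+\eps=X\beta^*+f^*+\eps,\qquad f^*=(\Pi^*-I_n)X\beta^*.
\end{equation}
Here $\beta^*\in\R^d$ is fixed, $\eps\sim N(0,\sigma^2I_n)$ is independent of $X$,
and $\sigma>0$. The fixed matrix $\Pi^*$ belongs to $\mathcal P_{n,k}$, the set of
permutation matrices that move at most $k\ge1$ indices. Thus $f^*$ vanishes
outside the set $S=\{i:\Pi^*_{ii}\ne1\}$, and $|S|\le k$. The estimator of interest
is any minimizer $(\wt\beta,\wt e)$ of
\begin{equation}\label{eq:relax}
\min_{\beta\in\R^d,\;e\in\R^n}\;
\frac1n\nn{\y-X\beta-\sqrt n\,e}_2^2+\lambda\nn{e}_1 .
\end{equation}
This is Huber's regression estimator \cite{Huber} with threshold
$\tau=\lambda\sqrt n/2$; see \cite{SheOwen}.

\medskip
\noindent\textbf{Notation.} For $T\subseteq\{1,\dots,n\}$, $X_T$ and $u_T$ consist
of the rows of $X$ and the entries of $u$ indexed by $T$. The spectral norm is
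$\nn{\cdot}_2$ and the least singular value is $\sigma_{\min}$. The orthogonal
projections onto the range of $X$ and onto its orthogonal complement are $\pr_X$
and $\pr_X^\perp$. Maxima and minima are written $\vee$ and $\wedge$, and
$D=d\vee\log n$. Results of \cite{SB} are numbered as in the arXiv version.

\subsection{Prior work}

The proof in \cite{SB} eliminates $\beta$ from \eqref{eq:relax}, which leaves a
lasso problem for $e$ with design $\pr_X^\perp$. It shows that the error in $e$
lies in a cone and then verifies a restricted eigenvalue condition on that cone.
This step chains four results: concentration for random projections \cite{DG}, the
passage to a restricted isometry \cite{BDDW}, the passage to a restricted
eigenvalue \cite{BRT}, and a comparison of norms on the cone \cite{Zhou}. The error
in $e$ is finally transferred to $\beta$. The extension to multivariate responses
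in \cite{SBL} also estimates the gross errors first. So does the earlier work of
Cand\`es and Randall \cite{CR}, who used restricted isometries to bound the error
of related programs by that of the uncorrupted least squares fit plus a remainder.

Other analyses work with Huber's loss directly. The closest to ours are those of
d'Orsi, Novikov and Steurer \cite{DNS} and of Pensia, Jog and Loh \cite{PJL}, the
latter building on \cite{SZF}. They bound the gradient at $\beta^*$ and establish
strong convexity in a ball around $\beta^*$, for designs that remain
nondegenerate when some rows are removed. Dalalyan and Thompson \cite{DT} and
Chinot \cite{Chinot} obtain bounds that are linear in $k/n$, and hence of better
order than the bound of \cite{SB}. The results of \cite{DNS,Chinot} need $n/d$ to
exceed an unspecified constant and have an unspecified factor in front of
$\sqrt{d/n}$, while \cite{SB} allows every $n>4d$ and has an explicit factor.
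Flores \cite{Flores} gives deterministic bounds for the $\ell_1$ and Huber
estimators in terms of leverage constants. Kim and Lavaei \cite{KL} compare these
two objectives, in a dynamical setting, to get an error of the order of $\tau$.

We borrow several ideas. The benchmark of uncorrupted least squares appears in
\cite{CR,SB}. Our Lemma~\ref{lem:rows} is the subset strong convexity property of
Bhatia, Jain and Kar \cite{BJK}, proved as they prove it, by a union bound.
Bounding a sum from below by counting its large terms is the small-ball method
\cite{KM}. The monotonicity of Huber's score is used throughout this literature.

\subsection{Summary of Contributions}

Our contribution is a way of combining these ideas that makes the other steps
unnecessary. It rests on two choices.

First, we center the optimality conditions at the uncorrupted least squares fit
and not at $\beta^*$. The residual of that fit is orthogonal to the columns of $X$,
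so the noise term cancels exactly and there is no gradient to bound. Second, we
use a pointwise inequality for Huber's score that holds on the whole real line.
There is then no need to confine the estimator to a ball or a cone.

What remains is the deterministic Lemma~\ref{lem:det}, one union bound, and
standard Gaussian tail estimates. The vector $f^*$ is never estimated. The same
union bound also gives the rate of the permutation-constrained least squares
estimator.

\section{Main results}

We first state the bound for the convex estimator and then the by-product for
constrained least squares. As in \cite{SB}, the design is Gaussian:
\[
(\mathbf G):\qquad \x_1,\dots,\x_n \text{ are independent } N(0,I_d)\text{ vectors}.
\]

\subsection{Convex relaxation}

\begin{theo}[{\cite[Theorem 2]{SB}}]\label{theo:main}
There are absolute constants $c_1,c_2,\varepsilon>0$ with the following property.
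Assume $(\mathbf G)$, $n>4d$ and $k\le n/2$. Let $M>0$ and
$\lambda=4(1+M)\sigma\sqrt{2\log(n)/n}$. If
\begin{equation}\label{eq:cond}
k\le c_1\frac{n-d}{\log(n/k)},
\end{equation}
then, with probability at least $1-2e^{-c_2(n-d)}-2n^{-M^2}-2e^{-D/2}$, every
minimizer of \eqref{eq:relax} satisfies
\begin{equation}\label{eq:main}
\nn{\wt\beta-\beta^*}_2\le
\frac{\sigma}{1-\sqrt{\frac{(4d)\vee\log n}{n}}}
\left(\sqrt{\frac{5D}{n}}
+48(1+M)\frac{n}{n-d}\,\varepsilon^{-1}\sqrt{\frac{2k\log n}{n}}\right).
\end{equation}
\end{theo}

\noindent
The conditions $n>4d$ and $k\le n/2$ are tacit in \cite{SB}. Without the first, the
right-hand side of \eqref{eq:main} is negative or undefined. The second expresses
the standing assumption $k\ll n$ of that paper. For small $c_1$, condition
\eqref{eq:cond} forces $k/n$ to be close to $0$ or close to $1$, and
Appendix~\ref{app:range} shows that the second possibility has to be excluded.

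The constants are left unspecified in \cite{SB}. Our proof gives
$c_1=10^{-8}\log2$, $c_2=1/200$ and $\varepsilon=1/1225$, which we have not tried to
optimize. With the same probability it yields the stronger bound
\begin{equation}\label{eq:sharp}
\nn{\wt\beta-\beta^*}_2\le\frac{\sigma\sqrt{5D}}{\sqrt n-2\sqrt d}
+14700\,\tau\,\frac{k+2\sqrt{kD}}{n}.
\end{equation}
The first term is the price of the noise and the second is the price of the
mismatches. For $k\ge D$ the second is linear in $k/n$, in line with
\cite{DT,Chinot}.

\subsection{Least squares estimation over sparse permutations}

Let $(\wh\Pi,\wh\beta)$ minimize $\nn{\Pi X\beta-\y}_2$ over
$\Pi\in\mathcal P_{n,k}$ and $\beta\in\R^d$.

\begin{theo}\label{theo:ls}
Assume $(\mathbf G)$, $n>4d$ and $k\le n/200$. With probability at least
$1-2e^{-n/200}-e^{-D/2}-1/n$,
\[
\nn{\wh\beta-\beta^*}_2\le\frac{\sigma\sqrt{5D}}{\sqrt n-2\sqrt d}
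+42\,\sigma\sqrt{\frac{k\log(en/k)}{n}} .
\]
\end{theo}

\noindent
This is the rate that \cite[Theorem 1]{SB} obtains from Gordon's escape theorem and
a bound on a Gaussian width. Neither is needed here. Unlike
Theorem~\ref{theo:main}, this statement matches its counterpart only in order: we
do not reproduce the numerical constants in the hypothesis and conclusion of
\cite[Theorem 1]{SB}.

\section{Conclusion}

The effect of mismatches on both estimators is controlled by one property of the
design: it stays well conditioned after any one percent of its rows are deleted.
For the convex estimator, the permutation enters only through the set $S$, so the
proof applies unchanged to arbitrary errors on a fixed set of $k$ responses. The
argument gives away a great deal in its constants and does not identify the
largest fraction of mismatches that can be tolerated.

\appendix

\section{Proof of Theorem \ref{theo:main}}\label{app:main}

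Almost surely $X$ has rank $d$. Let
\[
\beta^\circ=\beta^*+(X^\T X)^{-1}X^\T\eps,\qquad \xi=\pr_X^\perp\eps
\]
be the least squares estimator and its residual for the uncorrupted responses
$X\beta^*+\eps$. Then
\begin{equation}\label{eq:decomp}
\y=X\beta^\circ+\xi+f^*,\qquad X^\T\xi=0 .
\end{equation}
The first lemma gives the property of the design that we need.

\begin{lemma}\label{lem:rows}
If $n\ge4d$, then with probability at least $1-e^{-n/200}$,
\begin{equation}\label{eq:rows}
\nn{X_{T^c}h}_2>\frac{\sqrt n}{7}\,\nn{h}_2
\qquad\text{for all } h\ne0\text{ and all } T \text{ with } |T|\le\frac n{100}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider sets of size $\lfloor n/100\rfloor$. There are at most
$(100e)^{n/100}\le e^{0.0561n}$ of them. For each, Lemma~\ref{lem:sv} with
$t=0.35\sqrt n$ gives
\[
\sigma_{\min}(X_{T^c})\ge(\sqrt{0.99}-0.5-0.35)\sqrt n>\sqrt n/7
\]
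except with probability $e^{-0.06125n}$. Take the union bound.
\end{proof}

\noindent The second lemma is deterministic and is the heart of the proof.

\begin{lemma}\label{lem:det}
Suppose that \eqref{eq:rows} holds, that $\nn{\xi}_\infty\le\tau/2$, and that
$k\le n/200$. For every minimizer of \eqref{eq:relax}, the vector
$h=\wt\beta-\beta^\circ$ satisfies
\begin{equation}\label{eq:det}
\frac{\nn{h}_2}{7}\wedge\frac{\tau}{2}\;\le\;
2100\,\tau\,\frac{\sqrt k\,\nn{X_S}_2}{n}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $h\neq0$. Put $u=Xh$ and $r=\y-X\wt\beta-\sqrt n\,\wt e$. Minimizing
\eqref{eq:relax} over $\beta$ is least squares, and minimizing over $\sqrt n\,e$ is
soft thresholding at level $\tau$. Hence
\begin{equation}\label{eq:kkt}
X^\T r=0,\qquad
r_i=\bigl(y_i-\x_i^\T\wt\beta\text{ clipped to }[-\tau,\tau]\bigr).
\end{equation}
Both $\xi$ and $r$ are orthogonal to the columns of $X$, so
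\begin{equation}\label{eq:identity}
\sum_{i=1}^n(\xi_i-r_i)\,u_i=0 .
\end{equation}

If $i\in S$, we use only $|\xi_i-r_i|\le3\tau/2$. If $i\notin S$, then
$y_i-\x_i^\T\wt\beta=\xi_i-u_i$ by \eqref{eq:decomp}. Therefore $\xi_i-r_i$ is $u_i$
clipped to $[\xi_i-\tau,\xi_i+\tau]$. This interval contains $[-\tau/2,\tau/2]$, so
$(\xi_i-r_i)u_i\ge|u_i|\,(|u_i|\wedge\tau/2)$. Now \eqref{eq:identity} gives
\begin{equation}\label{eq:balance}
\sum_{i\notin S}|u_i|\Bigl(|u_i|\wedge\frac\tau2\Bigr)
\le\frac{3\tau}{2}\,\nn{u_S}_1
\le\frac{3\tau}{2}\sqrt k\,\nn{X_S}_2\nn{h}_2 .
\end{equation}

Let $T=\{i:|u_i|\ge\nn{h}_2/7\}$. Then $\nn{X_{T^c}h}_2\le\sqrt n\,\nn{h}_2/7$, so
\eqref{eq:rows} forces $|T|>n/100$. At least $n/200$ elements of $T$ lie outside $S$.
The left-hand side of \eqref{eq:balance} is thus at least
\[
\frac n{200}\cdot\frac{\nn{h}_2}{7}\Bigl(\frac{\nn{h}_2}{7}\wedge\frac\tau2\Bigr).
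\]
Dividing by $n\nn{h}_2/1400$ gives \eqref{eq:det}.
\end{proof}

\noindent We can now prove the theorem. Take $c_1=10^{-8}\log2$. Since $k\le n/2$,
condition \eqref{eq:cond} gives $k\le10^{-8}n$. Also
$\tau/2=(1+M)\sigma\sqrt{2\log n}$. Consider the following five events.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
 & Event & Fails w.p.\ at most & Reason\\
\hline
(i) & property \eqref{eq:rows} & $e^{-n/200}$ & Lemma~\ref{lem:rows}\\
(ii) & $\sigma_{\min}(X)\ge0.9\sqrt n-\sqrt d$ & $e^{-n/200}$
  & Lemma~\ref{lem:sv}, $t=\sqrt n/10$\\
(iii) & $\nn{X_S}_2\le\sqrt k+2\sqrt D$ & $e^{-D/2}$
  & Lemma~\ref{lem:sv}, $t=\sqrt D$\\
(iv) & $\nn{\pr_X\eps}_2\le2\sigma\sqrt D$ & $e^{-D/2}$
  & Lemma~\ref{lem:tails}(b), $s=4D$\\
(v) & $\nn{\xi}_\infty\le\tau/2$ & $2n^{1-(1+M)^2}\le2n^{-M^2}$
  & Lemma~\ref{lem:tails}(a)\\
\hline
\end{tabular}
\end{center}
For (iii), recall that $S$ is fixed. For (iv) and (v), condition on $X$. The failure
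probabilities sum to no more than the theorem allows with $c_2=1/200$. Assume from
now on that all five events occur.

By (iii), $\nn{X_S}_2\le2\sqrt n$. The right-hand side of \eqref{eq:det} is then at
most $4200\,\tau\sqrt{k/n}\le0.42\,\tau$, which is less than $\tau/2$. The minimum on
the left must therefore be its first argument, and
\begin{equation}\label{eq:h}
\nn{\wt\beta-\beta^\circ}_2\le14700\,\tau\,\frac{\sqrt k\,\nn{X_S}_2}{n}
\le48\cdot1225\,(1+M)\,\sigma\sqrt{\frac{2k\log n}{n}} .
\end{equation}
Since $X(\beta^\circ-\beta^*)=\pr_X\eps$ and $2/0.9<\sqrt5$, events (ii) and (iv) give
\begin{equation}\label{eq:oracle}
\nn{\beta^\circ-\beta^*}_2\le\frac{2\sigma\sqrt D}{0.9\sqrt n-\sqrt d}
\le\frac{\sigma\sqrt{5D}}{\sqrt n-2\sqrt d}.
\end{equation}
Adding \eqref{eq:h} and \eqref{eq:oracle} proves \eqref{eq:main} with
$\varepsilon=1/1225$. Inserting (iii) into the middle expression of \eqref{eq:h}
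instead proves \eqref{eq:sharp}. \qed

\section{Proof of Theorem \ref{theo:ls}}

Define $\beta^\circ$ and $\xi$ as in Appendix~\ref{app:main}, but with
$\eps'=(\Pi^*)^\T\eps$ in place of $\eps$. This vector has the same law as $\eps$ and
is independent of $X$, and $(\Pi^*)^\T\y=X\beta^\circ+\xi$. Put
\[
h=\wh\beta-\beta^\circ,\qquad \Delta=(\wh\Pi-\Pi^*)^\T\y,\qquad v=\Delta-Xh,
\]
so that $\wh\Pi^\T\y-X\wh\beta=\xi+v$. This residual is orthogonal to the columns of
$X$, as is $\xi$. Hence $v=\pr_X^\perp\Delta$.

For a set $A$ of $k$ indices, let $Q_A$ be the orthogonal projection onto the image
under $\pr_X^\perp$ of the vectors supported on $S\cup A$. It has rank at most $2k$ and
is determined by $X$ and $A$. Choose $A$ to contain the indices moved by $\wh\Pi$. Then
$\Delta$ vanishes outside $T=S\cup A$, so $Q_Av=v$ and $v_{T^c}=-X_{T^c}h$.

The pair $(\Pi^*,\beta^\circ)$ is feasible, so $\nn{\xi+v}_2\le\nn{\xi}_2$. It follows
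that $\nn{v}_2^2\le-2\scp{\xi}{v}=-2\scp{Q_A\eps'}{v}$. As $|T|\le n/100$, property
\eqref{eq:rows} now gives
\[
\frac{\sqrt n}{7}\,\nn{h}_2\le\nn{v}_2\le2\max_{|A|=k}\nn{Q_A\eps'}_2 .
\]
Let $L=k\log(en/k)$, and note that $L\ge6k$ and $L\ge\log n$. There are at most $e^L$
sets $A$. By Lemma~\ref{lem:tails}(b), applied given $X$, the maximum exceeds
$3\sigma\sqrt L$ with probability at most $e^L2^ke^{-9L/4}\le e^{-L}\le1/n$. Outside this
event, and on (i), we have $\nn{h}_2\le42\sigma\sqrt{L/n}$. Adding \eqref{eq:oracle},
which holds on (ii) and (iv), completes the proof. \qed

\section{The range of $k$ in Theorem \ref{theo:main}}\label{app:range}

This appendix is not used in the proofs. It shows that \eqref{eq:cond} alone would
not suffice, whatever the constants. Let $d=1$, $M=1$, $n$ be odd and $k=n-1$. Let
$\Pi^*$ represent the permutation $\varphi$ that exchanges $2j-1$ and $2j$ for each
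$j\le k/2$. Then \eqref{eq:cond} holds for large $n$, and the probability stated in the
theorem tends to one.

The right-hand side $B$ of \eqref{eq:main} does not depend on $\beta^*$. Fix $\eps$ and
distinct values $x_1,\dots,x_n$. If $\beta^*$ is large enough and
$|\wt\beta-\beta^*|\le B$, then \eqref{eq:kkt} gives
$r_i=\tau\,\mathrm{sign}(x_{\varphi(i)}-x_i)$ for all $i<n$. The equation $X^\T r=0$
then forces
\[
\sum_{j\le k/2}|x_{2j}-x_{2j-1}|\le|x_n| .
\]
So the upper limit of $\p(|\wt\beta-\beta^*|\le B)$ as $\beta^*\to\infty$ is at most the
probability of this last event, which tends to zero as $n\to\infty$.

\section{Additional lemmas}

The first of these two standard facts is the only result quoted without proof.

\begin{lemma}[{Extreme singular values \cite[Theorem II.13]{DS}}]\label{lem:sv}
Let $G$ be an $N\times d$ matrix with independent $N(0,1)$ entries, and let $t>0$. Then
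$\p(\nn{G}_2>\sqrt N+\sqrt d+t)\le e^{-t^2/2}$. If $N\ge d$, then also
$\p(\sigma_{\min}(G)<\sqrt N-\sqrt d-t)\le e^{-t^2/2}$.
\end{lemma}

\begin{lemma}[Gaussian tails]\label{lem:tails}
Let $g\sim N(0,I_n)$, let $Q$ be a fixed orthogonal projection of rank $m$, and let
$s>0$. Then
\[
\text{\rm(a)}\quad\p(\nn{Qg}_\infty>s)\le2ne^{-s^2/2},\qquad
\text{\rm(b)}\quad\p(\nn{Qg}_2^2>s)\le2^{m/2}e^{-s/4}.
\]
\end{lemma}

\begin{proof}
Each entry of $Qg$ is a centered Gaussian variable of variance at most one, so (a) is
a union bound. Part (b) is Markov's inequality, since
$\E\exp(\nn{Qg}_2^2/4)=2^{m/2}$.
\end{proof}

\end{document}
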